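\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Risk}{Risk}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\KL}{KL}

\title{A Short Proof of the Risk Bound for\\ Sparse Accelerated Exponential Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit SAEW, the procedure of Gaillard and Wintenberger for minimizing a strongly convex risk with a sparse minimizer. We give a short proof of its high-probability risk bound, for the same tuning and under the same assumptions. The lengths of the sessions are never computed: one Cauchy--Schwarz inequality yields both the slow and the fast rate. The fast rate is obtained with the published constants and without its remainder term. The slow rate carries an extra factor $3$, and we show that the published statement is false without a factor of at least $\sqrt2$. The range of one index in the definition of the estimator must also be corrected.
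\end{abstract}

\section{Introduction}

A standard way to minimize a strongly convex risk at the rate $1/T$ is to restart a method of rate $1/\sqrt T$ on smaller and smaller balls, see \citet{JN14} and \citet{HK14}. When the minimizer has $d_0$ non-zero coordinates among $d$, \citet{ANW12} combined restarts with an $\ell_1$ penalty and obtained the rate $d_0\log(d)/T$. \citet{GW17}, referred to as GW below, reached this rate with SAEW, which restarts a subroutine such as the exponentiated gradient of \citet{KW97} around a hard-thresholded average. Their main theorem holds with high probability at all times, and gives the better of a slow and a fast rate. Other multistage procedures for sparse problems were later studied by \citet{GW18}, \citet{JKT20}, \citet{IBJP22} and \citet{FJL26}. A particular feature of SAEW is that the length of a session is not prescribed, but is decided from the observed gradients. We know of no proof of its risk bound other than the original one.

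That proof converts regret into risk through a martingale inequality with adaptive learning rates, imported from \citet{W17}. It then solves a quadratic inequality for the length of each session and a second one for the number of sessions, which gives the fast rate. The slow rate needs a separate argument, with a crossover time and three cases.

Our purpose is to replace these steps with something more direct. We write one inequality per session and add them up. The Cauchy--Schwarz inequality then leaves two geometric series, and both rates are read from them. The probabilistic part uses constant learning rates only, and its one outside ingredient is Ville's maximal inequality. This part can afford to be crude, because the balls of SAEW are larger than necessary.

Theorem~1 of GW cannot be proved word for word, since it is false as printed. The index $0$ must be excluded when the output is selected, and the constant of the slow rate is too small. We prove the theorem with these two corrections, and we show that a correction is needed in both places for every admissible subroutine.

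Several ingredients are borrowed. The induction that keeps the minimizer in the current ball is that of GW. The exchange argument of Lemma~\ref{lem:threshold} is an $\ell_1$ version of arguments of \citet{ZWJ14} and \citet{SL18}. The supermartingale of Lemma~\ref{lem:martingale} is of the kind used by \citet{FGL15}, \citet{W17} and \citet{O26}, and the union bound over a geometric grid is the stitching method, see \citet{HRMS21}. Absorbing a variance term into the curvature, as in our last step, follows \citet{KT08}. Our contribution is the summation over sessions, the way these tools are fitted to the published tuning, and the counterexamples.

Section~\ref{sec:prel} fixes the setting. Section~\ref{sec:saew} recalls the procedure and states the risk bound, and Section~\ref{sec:necessity} discusses the two corrections. The proofs are in the appendices.

\section{Preliminaries}\label{sec:prel}

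Let $\ell_t:\R^d\to\R$, $t\ge1$, be i.i.d.\ convex losses with subgradients $\nabla\ell_t$, and let $\cF_t=\sigma(\ell_1,\dots,\ell_t)$. The risk is assumed to be $(2\alpha)$-strongly convex: for all $\theta_1,\theta_2\in\R^d$,
\begin{equation}\label{SC}\tag{SC}
\E[\ell_t(\theta_1)-\ell_t(\theta_2)]\le \E[\nabla\ell_t(\theta_1)]^\top(\theta_1-\theta_2)-\alpha\|\theta_1-\theta_2\|_2^2 .
\end{equation}
We write $\theta^*$ for its minimizer and $\Risk(\theta)=\E[\ell_t(\theta)-\ell_t(\theta^*)]$ for the excess risk. As in GW, we are given an integer $1\le d_0\le d$ and numbers $U,B>0$ such that
\begin{equation}\label{eq:ass}
\|\theta^*\|_0\le d_0,\qquad \|\theta^*\|_1\le U,\qquad \sup_{\|\theta\|_1\le 2U}\|\nabla\ell_t(\theta)\|_\infty\le B\quad\text{a.s.}
\end{equation}
The vector $[\theta]_{d_0}$ keeps $d_0$ coordinates of $\theta$ of largest absolute value and sets the others to zero.

\paragraph{Online optimization setting}
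At time $t$ the learner chooses $\hat\theta_{t-1}$, observes only $g_t=\nabla\ell_t(\hat\theta_{t-1})$, and then outputs an estimator $\tilde\theta_t$. The goal is to bound $\Risk(\tilde\theta_T)$ for all $T$ on a single event of high probability.

\section{Acceleration procedure and risk bound}\label{sec:saew}

\subsection{The subroutine in the $\ell_1$-ball}

The subroutine $\cS$ is an online gradient method. Started at time $t_{\rm start}$ in an $\ell_1$-ball of radius $r$, it predicts in that ball. There are constants $a,b\ge0$ such that, for any convex losses with gradients bounded by $B$, any $t\ge t_{\rm start}$ and any $\theta$ in the ball,
\begin{equation}\label{eq:regret}
\sum_{s=t_{\rm start}}^{t}\big(\ell_s(\hat\theta_{s-1})-\ell_s(\theta)\big)\le r\,(aV_t+bB),
\qquad V_t^2=\sum_{s=t_{\rm start}}^{t}\|g_s\|_\infty^2 .
\end{equation}
Since $\cS$ sees only gradients, its predictions do not change if $\ell_s$ is replaced by the linear loss $\theta\mapsto g_s^\top\theta$. Hence \eqref{eq:regret} also gives
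\begin{equation}\label{eq:linear}
\sum_{s=t_{\rm start}}^{t} g_s^\top(\hat\theta_{s-1}-\theta)\le r\,(aV_t+bB).
\end{equation}

\subsection{The procedure}

Fix $\delta\in(0,1)$. Put $r_i=U2^{-i/2}$ and $w_n=1+\frac12\log(n/2)$, and initialize $t_0=1$, $\epsilon_0=U$, $\bar\theta_0=0$. For $i=0,1,\dots$, session $i$ of SAEW runs as follows.
\begin{itemize}
\item At time $t_i$, start $\cS$ afresh in the ball of radius $r_i$ and center $c_i=[\bar\theta_{t_i-1}]_{d_0}$.
\item For $t=t_i,t_i+1,\dots$, as long as $\epsilon_{t-1}>r_{i+1}$, play the prediction $\hat\theta_{t-1}$ of $\cS$. With $n=t-t_i+1$, and with $V_t$ computed from time $t_i$, set
\begin{align*}
L_t&=\log\frac{(i+2)^2w_n}{\delta}, &
\Err_t&=\big(a+\sqrt{2L_t}\big)V_t+\big(b+\tfrac12+L_t\big)B,\\
\bar\theta_t&=\frac1n\sum_{s=t_i}^t\hat\theta_{s-1}, &
\epsilon_t^2&=\frac{8d_0r_i\Err_t}{\alpha n}.
\end{align*}
\item The first $t\ge t_i$ with $\epsilon_{t-1}\le r_{i+1}$ is $t_{i+1}$. Empty sessions are allowed.
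\end{itemize}
The output is $\tilde\theta_T=\bar\theta_s$, where $s$ minimizes $\epsilon_s$ over $1\le s\le T$. This is Algorithm~2 of GW with the tuning fixed in their Appendix~A.2, except that their minimum is over $0\le s\le T$.

The main result is the following. It is proved in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
Assume \eqref{SC}, \eqref{eq:ass} and \eqref{eq:regret}. With probability at least $1-\delta$, for all $T\ge1$,
\[
\Risk(\tilde\theta_T)\le\min\Bigg\{3UB\bigg(a'\sqrt{\frac2T}+\frac{4b'}{T}\bigg),\ \
\frac{d_0B^2}{\alpha}\bigg(\frac{2^7a'^2}{T}+\frac{2^{11}b'^2}{T^2}\bigg)\Bigg\},
\]
where $a'=a+\sqrt{2\Lambda}$, $b'=b+\frac12+\Lambda$ and $\Lambda=3\log(1+3\log T)-\log\delta$.
\end{theorem}

\begin{remark}
The numbers $a'$ and $b'$ are those of GW. Their Theorem~1 announces the bound $\min\{S_T,F_T\}$, where
\[
S_T=UB\bigg(a'\sqrt{\frac2T}+\frac{4b'}{T}\bigg)+\frac{\alpha U^2}{8d_0T},\qquad
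F_T=\frac{d_0B^2}{\alpha}\bigg(\frac{2^7a'^2}{T}+\frac{2^{11}b'^2}{T^2}\bigg)+\frac{2\alpha U^2}{d_0T^2}.
\]
Theorem~\ref{thm:main} implies the bound $\min\{3S_T,F_T\}$ and removes both terms in $\alpha U^2$. In particular, the announced inequality holds unchanged whenever the fast rate is the smaller of the two.
\end{remark}

\section{Necessity of the two corrections}\label{sec:necessity}

The next result, proved in Appendix~\ref{app:counter}, plays no role in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:counter}
Let $d=d_0=U=1$, and let $\cS$ be any subroutine satisfying \eqref{eq:regret}.
\begin{enumerate}
\item[(i)] If the index $s=0$ is allowed in the definition of $\tilde\theta_T$, there are instances in which $\Risk(\tilde\theta_T)\ge1$ surely, while $S_T$ and $F_T$ are both arbitrarily small.
\item[(ii)] If it is excluded, then for every $C<\sqrt2$ there are an instance, a time $T$ and a level $\delta$ such that $\Risk(\tilde\theta_T)>CS_T$ with probability larger than $\delta$.
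\end{enumerate}
\end{proposition}

\begin{remark}
The first point is a slip of notation: GW bound the risk of $\bar\theta_s$ by means of $\epsilon_s$ only for $s\ge1$. The second comes from their regret-to-risk conversion (Theorem~10 in the arXiv version), which bounds a martingale increment by means of the radius of the ball where the diameter is needed. The best factor in front of $S_T$ thus lies between $\sqrt2$ and $3$. We have not determined it.
\end{remark}

\appendix

\section{Proofs}

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:sc}
For all $\theta$, we have $\alpha\|\theta-\theta^*\|_2^2\le\Risk(\theta)$. Moreover $4\alpha U\le B$.
\end{lemma}

\begin{proof}
By \eqref{SC}, $0\le\Risk(u\theta+(1-u)\theta^*)\le u\Risk(\theta)-\alpha u(1-u)\|\theta-\theta^*\|_2^2$ for $0<u<1$. Divide by $u$ and let $u\to0$. For the second claim, apply \eqref{SC} to the points $(\pm2U,0,\dots,0)$ in both orders and add. This gives $2\alpha(4U)^2\le 2B\cdot4U$.
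\end{proof}

\begin{lemma}\label{lem:threshold}
For all $\theta$, we have $\|[\theta]_{d_0}-\theta^*\|_1^2\le5d_0\|\theta-\theta^*\|_2^2$.
\end{lemma}

\begin{proof}
Put $v=\theta-\theta^*$. Let $K$ be the set of kept coordinates, and let $J$ be a set of size $d_0$ containing the support of $\theta^*$. The sets $J\setminus K$ and $K\setminus J$ have the same size, so $\|\theta_{J\setminus K}\|_1\le\|\theta_{K\setminus J}\|_1=\|v_{K\setminus J}\|_1$. Therefore
\[
\|[\theta]_{d_0}-\theta^*\|_1=\|v_K\|_1+\|\theta^*_{J\setminus K}\|_1\le\|v_J\|_1+2\|v_{K\setminus J}\|_1\le\sqrt{d_0+4d_0}\,\|v\|_2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We measure everything on the scale of the risk. For the $n$-th time $t$ of session $i$, put
\[
\rho_t=\frac{r_i\Err_t}{n}=\frac{\alpha\epsilon_t^2}{8d_0},\qquad
\tau_i=\frac{\alpha r_i^2}{16d_0},\qquad D=\frac{d_0B^2}{\alpha}.
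\]
Session $i$ ends as soon as $\rho_t\le\tau_i$, and the output is the average with the smallest $\rho_t$. The definitions and the bound $4\alpha U\le B$ give
\begin{equation}\label{eq:scales}
(r_iB)^2=16D\tau_i,\qquad \tau_i\le 2^{-i/2}r_iB/64,\qquad r_iB\le D/4 .
\end{equation}

\paragraph{Step 1. The risk of $\bar\theta_t$ is at most $3\rho_t$.}
Let $\cH_i$ be the event that $t_i<\infty$ and $\|c_i-\theta^*\|_1\le r_i$. For a time $s$ of session $i$, put $\Delta_s=\hat\theta_{s-1}-\theta^*$ and $X_s=g_s^\top\Delta_s$. On $\cH_i$ we have $\|\Delta_s\|_1\le2r_i$. We also have $\|\hat\theta_{s-1}\|_1\le2U$, because $\|c_i\|_1\le U$ if $i\le1$, and $U+2r_i\le2U$ if $i\ge2$. Thus, on $\cH_i$, by \eqref{eq:ass} and \eqref{SC},
\begin{equation}\label{eq:X}
|X_s|\le2r_i\|g_s\|_\infty\le2r_iB,\qquad
\Risk(\hat\theta_{s-1})+\alpha\|\Delta_s\|_2^2\le\E[X_s\mid\cF_{s-1}].
\end{equation}

Let $Z_n=X_{t_i-1+n}/(2r_iB)$ if $\cH_i$ holds and time $t_i-1+n$ belongs to session $i$, and let $Z_n=0$ otherwise. Here $t_i-1$ is a stopping time, and both conditions are decided before the corresponding loss is drawn. We apply Lemma~\ref{lem:martingale} of Appendix~\ref{app:mart} to $(Z_n)$, with the filtration $(\cF_{t_i-1+n})_{n\ge0}$ and $\eta=\delta/(i+2)^2$. The failure probabilities of all sessions add up to at most
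\[
\delta\sum_{j\ge2}\Big(\frac{2}{3j^2}+\frac{8}{3j^3}\Big)\le\delta\Big(\frac23\cdot0.65+\frac83\cdot0.21\Big)<\delta .
\]
From now on we assume that no failure occurs.

Suppose that $\cH_i$ holds, and let $t$ be the $n$-th time of session $i$. Put $W_t^2=\sum_{s=t_i}^tX_s^2$ and $N_t=\sum_{s=t_i}^t\|\Delta_s\|_2^2$. We sum the second inequality of \eqref{eq:X}, use Lemma~\ref{lem:martingale}, and bound $\sum X_s$ by \eqref{eq:linear}. With Jensen's inequality, this gives
\begin{equation}\label{eq:master}
n\Risk(\bar\theta_t)+\alpha N_t\le r_i(aV_t+bB)+2\sqrt{L_t}\,W_t+3r_iB\big(L_t+\tfrac12\big).
\end{equation}
Since $W_t\le2r_iV_t$ and $4\le3\sqrt2$, it follows that
\begin{equation}\label{eq:three}
\Risk(\bar\theta_t)+\alpha\|\bar\theta_t-\theta^*\|_2^2\le3\rho_t-\frac{2r_ibB}{n}.
\end{equation}
By Lemma~\ref{lem:sc}, the left-hand side is at least $2\alpha\|\bar\theta_t-\theta^*\|_2^2$. Lemma~\ref{lem:threshold} then gives
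\[
\|[\bar\theta_t]_{d_0}-\theta^*\|_1^2\le5d_0\cdot\frac{3\rho_t}{2\alpha}=\frac{15}{16}\,\epsilon_t^2 .
\]
Now $\cH_0$ holds by assumption. The center $c_{i+1}$ equals $[\bar\theta_t]_{d_0}$ for a time $t\ge1$ that lies in one of the sessions $0,\dots,i$ and satisfies $\epsilon_t\le r_{i+1}$. By induction, $\cH_i$ holds for every session that starts. Hence \eqref{eq:master}, \eqref{eq:three} and $\|g_t\|_\infty\le B$ hold at all times.

\paragraph{Step 2. One summation over the sessions.}
For $T=1$, \eqref{SC} gives $\Risk(\tilde\theta_1)\le2UB\le D/2$, which proves the theorem since $b'\ge\frac12$. Fix $T\ge2$ and put $m=\min_{1\le t\le T}\rho_t$, so that $\Risk(\tilde\theta_T)\le3m$. Let $k$ be the smallest index with $\tau_k<m$. Session $k$ cannot have ended by time $T$, so the times $1,\dots,T$ belong to sessions $0,\dots,k$. Let $n_j$ be the number of them in session $j$.

We first bound the logarithms. Since $\Err_t\ge B$, we have $m\ge r_kB/T$. If $k\ge1$, then $m\le2\tau_k$, and \eqref{eq:scales} gives $T\ge32\cdot2^{k/2}$. So $k+2\le1+3\log T$, which is also true if $k=0$. Moreover $w_T\le(1+3\log T)/3$ for $T\ge2$. Therefore
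\begin{equation}\label{eq:logs}
L_t+1\le\Lambda\qquad\text{for all }t\le T .
\end{equation}

Suppose that $n_j\ge1$, and let $t$ be the last of these $n_j$ times. By definition of $m$, we have $n_jm\le r_j\Err_t$. If $n_j\ge2$, the session did not end at time $t-1$, so $(n_j-1)\tau_j\le r_j\Err_{t-1}$. By \eqref{eq:logs}, these values of $\Err$ are at most $B(a'\sqrt{n_j}+b'-1)$. As $\tau_j\le r_jB$, we get $n_j\max(m,\tau_j)\le r_jB(a'\sqrt{n_j}+b')$ in all cases. In other words,
\[
n_jm\le u_j\big(a'\sqrt{n_j}+b'\big),\qquad\text{where}\quad u_j=r_jB\min\Big(1,\frac m{\tau_j}\Big).
\]
We sum over $j\le k$. Since $\sum_jn_j=T$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
m\le\frac{a'}{\sqrt T}\Big(\sum_{j\le k}u_j^2\Big)^{1/2}+\frac{b'}{T}\sum_{j\le k}u_j .
\end{equation}

\paragraph{Step 3. Both rates.}
From $u_j\le UB2^{-j/2}$ we get $\sum u_j^2\le2U^2B^2$ and $\sum u_j\le4UB$. Then \eqref{eq:CS} and $\Risk(\tilde\theta_T)\le3m$ give the slow rate of the theorem.

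For the fast rate, we read the same sums backwards from $j=k$. We have $u_k=r_kB$. If $k\ge1$, then $q=m/\tau_k$ lies in $(1,2]$, and $u_{k-l}=q2^{-l/2}r_kB$ for $1\le l\le k$. By \eqref{eq:scales},
\[
\sum u_j^2\le16D\tau_k(1+q^2)=16Dm\Big(q+\frac1q\Big)\le40Dm,\qquad
\sum u_j\le(3+2\sqrt2)\,r_kB\le6r_kB .
\]
The two final bounds also hold if $k=0$, since $u_0^2=16D\tau_0\le16Dm$. So \eqref{eq:CS} becomes
\begin{equation}\label{eq:m1}
m\le a'\sqrt{\frac{40Dm}{T}}+\frac{6r_kBb'}{T}.
\end{equation}
We use $r_kB\le4\sqrt{Dm}$, divide by $\sqrt m$, and square. Since $(x+y)^2\le\frac74x^2+\frac73y^2$, we obtain
\begin{equation}\label{eq:m2}
m\le D\bigg(\frac{70a'^2}{T}+\frac{1344b'^2}{T^2}\bigg).
\end{equation}
With $\Risk(\tilde\theta_T)\le3m$, this is the fast rate up to a factor $2$. The last step only serves to remove that factor.

\paragraph{Step 4. The constants $2^7$ and $2^{11}$.}
Write $\tilde\theta_T=\bar\theta_t$, where $\rho_t=m$ and $t$ is the $n$-th time of a session $i\le k$. Recall that $1\le\Lambda\le a'^2/2$ and $r_k B\le r_iB\le D/4$.

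Suppose first that $n\le T/18$. The first term on the right of \eqref{eq:m1} is at most $m/2+20Da'^2/T$, so $m\le(40Da'^2+12r_kBb')/T$. We insert this in \eqref{eq:three}, whose negative term cancels the contribution of $b$. Since $b'-b\le\frac34a'^2$,
\[
\Risk(\tilde\theta_T)\le3m-\frac{36r_kBb}{T}\le\frac{120Da'^2+36r_kB(b'-b)}{T}\le\frac{127Da'^2}{T}.
\]

Suppose now that $n>T/18$. Outside at most $2d_0$ coordinates, $\Delta_s$ coincides with $\hat\theta_{s-1}-c_i$. So $\|\Delta_s\|_1\le r_i+\sqrt{2d_0}\|\Delta_s\|_2$, and hence $W_t\le r_iV_t+B\sqrt{2d_0N_t}$. It follows that
\[
2\sqrt{L_t}\,W_t\le2\sqrt{L_t}\,r_iV_t+\alpha N_t+2DL_t .
\]
In \eqref{eq:master} the terms $\alpha N_t$ cancel. Using $2\le\frac32\sqrt2$ and then \eqref{eq:logs}, we are left with
\[
n\Risk(\tilde\theta_T)\le\tfrac32nm+\tfrac32r_iB\big(L_t+\tfrac12\big)+2DL_t\le\tfrac32nm+\tfrac{19}{16}Da'^2 .
\]
We divide by $n>T/18$ and apply \eqref{eq:m2}, which gives $\Risk(\tilde\theta_T)\le D(127a'^2/T+2016b'^2/T^2)$. In both cases the fast rate of the theorem holds. \qed

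\subsection{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

Let $\xi_t\in\{-1,1\}$ be i.i.d.\ with mean $-\mu<0$ under $\PP$. Take
\[
\ell_t(\theta)=\max\{\xi_t(\theta-1),\,\theta-1\}+\alpha(\theta-1)^2,
\]
with the left derivative as subgradient. Then \eqref{SC} and \eqref{eq:ass} hold with $\theta^*=1$ and $B=1+6\alpha$. On $[-1,1]$ we have $\nabla\ell_t(\theta)=\xi_t+2\alpha(\theta-1)$ and $\Risk(\theta)\ge\mu(1-\theta)$.

\paragraph{Part (i).}
Fix $\delta$, and take $\mu=1$ and $\alpha=T^{-1/2}$. In session $0$ we have $|g_t|\ge1$, so $\Err_t\ge\sqrt t$ and $\epsilon_t^2\ge8\sqrt{T/t}>\epsilon_0^2$ for $t\le T$. The output is therefore $\bar\theta_0=0$, whose excess risk is at least $1$. But $S_T$ and $F_T$ tend to $0$ as $T\to\infty$.

\paragraph{Part (ii).}
Fix $\beta\in(0,1)$. For a large integer $h$, take
\[
T=h^4,\qquad\mu=\frac1h,\qquad\log\frac1\delta=\frac{h^2}{2(1-\beta)^2}.
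\]
We then choose $\alpha\le1/h$ small enough, depending on $h$. As $\alpha\to0$, we have $\tau_0\to0$, while for $t\le T$ the quantity $\rho_t$ of session $0$ tends to
\[
\frac{a+\sqrt{2L_t}}{\sqrt t}+\frac{b+\frac12+L_t}{t},
\]
uniformly over the signs. This limit is positive, and it is strictly decreasing in $t$ because $L_t/t$ is. So for small $\alpha$, session $0$ contains the times $1,\dots,T$ and $\tilde\theta_T=\bar\theta_T$, whatever the signs. For small $\alpha$, \eqref{eq:linear} with $\theta=-1$ also gives
\[
\sum_{t=1}^T\xi_t(1+\hat\theta_{t-1})\le B(a\sqrt T+b)+8\alpha T\le(a+b+1)\sqrt T .
\]

Let $\QQ$ be the law under which $\xi_1,\dots,\xi_T$ are i.i.d.\ with mean $\nu=(a+b+1)/(\beta^2\sqrt T)$. Taking expectations above gives $\E_\QQ[1+\bar\theta_T]\le\beta^2$. By Markov's inequality, the event $\Gamma=\{1+\bar\theta_T\le\beta\}$ has $\QQ(\Gamma)\ge1-\beta$. The data-processing inequality for the Kullback--Leibler divergence between the laws of the first $T$ signs yields, as $h\to\infty$,
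\[
(1-\beta)\log\frac1{\PP(\Gamma)}-\log2\le\KL(\QQ,\PP)\sim\frac{T(\mu+\nu)^2}{2}\sim\frac{h^2}2 .
\]
Hence $\PP(\Gamma)>\delta$ for large $h$. On $\Gamma$ we have $\Risk(\tilde\theta_T)\ge(2-\beta)/h$. On the other hand, $a'\sim h/(1-\beta)$ and $b'=O(h^2)$, so $S_T\sim\sqrt2/((1-\beta)h)$. The ratio of these two quantities tends to $(2-\beta)(1-\beta)/\sqrt2$, which exceeds $C$ for small $\beta$. \qed

\section{A martingale inequality}\label{app:mart}

We use the maximal inequality of \citet{V39}: a nonnegative supermartingale started at $1$ ever exceeds $e^x$ with probability at most $e^{-x}$.

\begin{lemma}\label{lem:martingale}
Let $(Z_n)_{n\ge1}$ be an adapted sequence with values in $[-1,1]$, and let $0<\eta\le\frac14$. Put
\[
M_n=\sum_{s=1}^n\big(\E_{s-1}[Z_s]-Z_s\big),\qquad Q_n^2=\sum_{s=1}^nZ_s^2,\qquad L=\log\frac{w_n}{\eta},
\]
where $\E_{s-1}$ is the conditional expectation given the past. With probability at least $1-\frac23\eta-\frac83\eta^{3/2}$,
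\[
M_n\le2\sqrt L\,Q_n+\tfrac32\big(L+\tfrac12\big)\qquad\text{for all }n\ge1 .
\]
\end{lemma}

\begin{proof}
Let $y>0$ and $\lambda=1/(1+y)$. Since $(1-u)e^u\le1$, the product $\prod_{s\le n}(1-\lambda Z_s)e^{\lambda\E_{s-1}[Z_s]}$ is a nonnegative supermartingale. The series of the logarithm gives $-\log(1-\lambda z)\le\lambda(z+z^2/(2y))$ for $|z|\le1$. So, with probability at least $1-e^{-x}$,
\begin{equation}\label{eq:line}
M_n\le\frac{Q_n^2}{2y}+(1+y)x\qquad\text{for all }n .
\end{equation}
We use this with $y_j=3^j/2$ for $j\ge0$, with $x_0=\frac12+\log(1/\eta)$, and with $x_j=\frac32\log(j/\eta)$ for $j\ge1$. The total failure probability is at most $e^{-1/2}\eta+\zeta(3/2)\eta^{3/2}\le\frac23\eta+\frac83\eta^{3/2}$.

We always have $L\ge\log(4w_1)>0.9$. For $n=1$ the claim thus follows from $M_1\le2$. For $n\ge2$, let $j$ be the smallest index with $Q_n\le3y_j\sqrt L$. If $j=0$, then $Q_n^2\le\frac32\sqrt L\,Q_n$ and $x_0\le L+\frac12$, and \eqref{eq:line} gives the claim. If $j\ge1$, then $n\ge Q_n^2>y_j^2L\ge2\cdot9^{j-1}$, so $w_n\ge j$ and $x_j\le\frac32L$. Moreover $(Q_n-y_j\sqrt L)(Q_n-3y_j\sqrt L)\le0$, that is,
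\[
\frac{Q_n^2}{2y_j}+\frac32y_jL\le2\sqrt L\,Q_n ,
\]
and \eqref{eq:line} gives the claim again.
\end{proof}

\end{document}
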